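\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\allowdisplaybreaks

\begin{document}

\title{Extension of functions from non-isotropic Nikol'skii--Besov spaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.\,N.~Kudryavtsev proved that on a bounded domain of $\alpha$-type the
non-isotropic Nikol'skii and Besov spaces defined by $L_p$-averaged moduli of
continuity admit a continuous linear extension to the usual spaces on $\R^d$.
We give a short self-contained proof of this theorem for its whole range of
parameters. An explicit identity takes the place of Whitney's inequality, and
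a product of two partitions of unity takes the place of spline refinement. No
Whitney decomposition is used, and the domain need not be bounded.
\end{abstract}

\noindent Key words: non-isotropic Nikol'skii--Besov spaces, extension
operator, averaged modulus of continuity, equivalent norms
\bigskip

\centerline{\bf Introduction}
\bigskip

This note concerns the extension of a function whose smoothness in a domain is
measured only by averaged differences along the coordinate axes.

Let $\alpha\in\R_+^d$, $l_j=[\alpha_j]+1$, $1\le p<\infty$ and
$1\le\theta\le\infty$. For a domain $D\subset\R^d$, the space
$(B_{p,\theta}^\alpha)'(D)$ consists of those $f\in L_p(D)$ for which the
functions
$$
t^{-\alpha_j}\biggl(\frac1{2t}\int_{-t}^t
\|\Delta_{\xi e_j}^{l_j}f\|_{L_p(D_{l_j\xi e_j})}^p\,d\xi\biggr)^{1/p},
\qquad j=1,\dots,d,
$$
belong to $L_\theta(\R_+,dt/t)$. For $\theta=\infty$ it is the Nikol'skii space
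$(H_p^\alpha)'(D)$. Kudryavtsev \cite[Theorem 2.1.1]{K} proved that if $D$ is a
bounded domain of $\alpha$-type (see 1.3), then there is a continuous linear
extension operator from this space to $B_{p,\theta}^\alpha(\R^d)$. We give a new
proof of that theorem. The approximation problems in \S\S\,3--5 of \cite{K} are
not considered.

The proof in \cite{K} glues together, at every scale, polynomials taken from
nearby cells inside $D$, and compares them along chains of cells. It rests on a
Whitney-type inequality for averaged moduli, imported from \cite{KH}, and on
refinement operators for B-splines with polynomial coefficients. The same tools
appear in the recent work \cite{K26} on mixed smoothness. Another route goes
through a Whitney decomposition of the complement and local polynomial
approximation. For this see Shvartsman \cite{S81} in the non-isotropic case, and
Shvartsman \cite{S06} and DeVore and Sharpley \cite{DS} in the isotropic case. On
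that route too, a Whitney-type inequality is needed to pass from differences to
local approximations.

We keep from \cite{K} the series over scales and the chains of cells; the use of
chains in extension problems is familiar from Jones \cite{J}. The proof becomes
short through three changes.

1) We use averaged Taylor polynomials $P_Qf$ on boxes $Q$. If two boxes differ in
one factor only, the difference of their kernels is visibly a derivative of order
$l_i$ of a test function. One integration by parts turns $P_Qf-P_{Q'}f$ into an
integral of $\Delta_{\xi e_i}^{l_i}f$. This covers both a step to a neighbouring
cell and a change of scale. We never have to estimate $f-P_Qf$ by differences of
order $l_i$.

2) Consecutive scales are compared by multiplying their partitions of unity, as
in (1.3.3). No refinement equation is needed.

3) That the series represents $f$ on $D$ follows from $P_Q1=1$ and the continuity
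of translations in $L_p$.

The separate devices are classical. The kernels are those of the integral
representations of Sobolev and Il'in; see \cite{BIN}, and \cite{DSc} for
tensor-product averaged Taylor polynomials. Representations through differences
were developed by Besov and Il'in \cite{BIN}. Lemma 1.2.1 is the dual form of the
old differentiation argument showing that smooth solutions of Fr\'echet's equation
$\Delta_\xi^nf=0$ are polynomials. Inserting a partition of unity to form
differences of polynomials is usual in Whitney-type extensions, and the final
summation is the standard argument for inverse theorems of approximation
\cite{N}. Our contribution is to combine these devices so that the theorem
requires no result from approximation theory.

There are two sections. In \S\,1 we construct and estimate the terms of the
series, and in \S\,2 we sum it.
\bigskip

\centerline{\bf \S\,1. Preliminaries and auxiliary statements}
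\bigskip

\textbf{1.1.} We begin with notation and the definitions of the spaces.

Vectors are multiplied, inverted and compared coordinatewise. We write
$I^d=(0,1)^d$ and $B^d=[-1,1]^d$, and $e_1,\dots,e_d$ are the coordinate vectors.
The norm of $L_p(\R^d)$ is $\|\cdot\|_p$. The norm of $L_\theta(\R_+,dt/t)$ is
$\|\cdot\|_*$; for $\theta=\infty$ it means the supremum. The parameters
$\alpha,l,p,\theta$ are as in the introduction. Unless stated otherwise, $C$
denotes constants depending only on $d,\alpha,p,\theta,D$. Functions given on $D$
are set equal to zero outside $D$.

For $z\in\R^d$ let $D_z$ be the set of $y$ such that the segment $[y,y+z]$ lies in
$D$. Put
$$
\Delta_z^nf(y)=\sum_{q=0}^n(-1)^{n-q}\binom nq f(y+qz),\qquad
\delta_jf(y,\xi)=\chi_{D_{l_j\xi e_j}}(y)\,|\Delta_{\xi e_j}^{l_j}f(y)|,
$$
where $\chi$ denotes a characteristic function. The averaged and the ordinary
moduli of continuity are
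\begin{align*}
\Omega_j'(f,t)&=\biggl(\frac1{2t}\int_{-t}^t
\|\delta_jf(\cdot,\xi)\|_p^p\,d\xi\biggr)^{1/p},\\
\Omega_j^n(f,t)_{L_p(D)}&=\esssup_{|\xi|\le t}
\|\Delta_{\xi e_j}^nf\|_{L_p(D_{n\xi e_j})}.
\end{align*}
The space $(B_{p,\theta}^\alpha)'(D)$, and for $m\in\Z_+^d$, $m<\alpha$, the space
$(B_{p,\theta}^\alpha)^m(D)$, consist of the functions with finite norms
\begin{align*}
\|f\|_{(B_{p,\theta}^\alpha)'(D)}&=\max_j\max\bigl\{\|f\|_{L_p(D)},\
\|t^{-\alpha_j}\Omega_j'(f,t)\|_*\bigr\},\\
\|f\|_{(B_{p,\theta}^\alpha)^m(D)}&=\max_j\max\bigl\{\|f\|_{L_p(D)},\
\|\partial_j^{m_j}f\|_{L_p(D)},\\
&\hspace{7em}\|t^{m_j-\alpha_j}
\Omega_j^{l_j-m_j}(\partial_j^{m_j}f,t)_{L_p(D)}\|_*\bigr\},
\end{align*}
where the derivatives are weak derivatives. The largest admissible $m$ gives the
usual space $B_{p,\theta}^\alpha(D)$, which is $H_p^\alpha(D)$ for $\theta=\infty$.

If $f,\partial_j^nf\in L_p(D)$, then almost everywhere in $D_{n\xi e_j}$
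$$
\Delta_{\xi e_j}^nf(y)=\xi^n\int_{I^n}
\partial_j^nf\bigl(y+(s_1+\dots+s_n)\xi e_j\bigr)\,ds .
$$
Minkowski's inequality therefore gives, for $r\in\Z_+$, the familiar bound
\begin{equation*}\tag{1.1.1}
\|\Delta_{\xi e_j}^{n+r}f\|_{L_p(D_{(n+r)\xi e_j})}\le
|\xi|^n\|\Delta_{\xi e_j}^r\partial_j^nf\|_{L_p(D_{r\xi e_j})}.
\end{equation*}
\medskip

\textbf{1.2.} Here we attach a polynomial to each box and compare the polynomials
of two boxes. The comparison uses the following identity.

\head{Lemma 1.2.1.}
{\it Let $n\in\N$, $1\le i\le d$, $G\in C_0^\infty(\R^d)$, and let
$\omega\in C_0^\infty(\R)$ have integral $1$. Put
$$
W(y,\xi)=\frac1{n!}\prod_{q=1}^n(\partial_\xi-q\,\partial_{y_i})
\bigl[G(y)\,\omega(\xi)\bigr].
$$
Then for every locally integrable $f$ on $\R^d$
\begin{equation*}\tag{1.2.1}
\int f(y)\,\partial_i^nG(y)\,dy=
\iint\Delta_{\xi e_i}^nf(y)\,W(y,\xi)\,dy\,d\xi .
\end{equation*}}

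\pf Expand the difference. For $1\le q\le n$ we have
$W=(\partial_\xi-q\,\partial_{y_i})H$ with $H\in C_0^\infty(\R^{d+1})$, so
$$
\iint f(y+q\xi e_i)\,W(y,\xi)\,dy\,d\xi=
\int f(z)\int\frac{d}{d\xi}\bigl[H(z-q\xi e_i,\xi)\bigr]\,d\xi\,dz=0 .
$$
Only the term $(-1)^nf(y)$ remains. Every term of $W$ containing $\partial_\xi$
has zero integral in $\xi$, so $\int W(y,\xi)\,d\xi=(-1)^n\partial_i^nG(y)$. This
gives (1.2.1). $\square$
\medskip

Fix $\sigma\in C^\infty(\R)$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on
$[2/3,\infty)$. For an interval $J=(a,b)$ and $n\in\N$ put
$$
\sigma_J(t)=\sigma\Bigl(\frac{t-a}{b-a}\Bigr),\qquad
K_J^n(s,t)=\partial_t^n\biggl[\frac{(t-s)^{n-1}}{(n-1)!}\,\sigma_J(t)\biggr].
$$
To the left of the middle third of $J$ the bracket is zero. To the right it is a
polynomial in $t$ whose $(n-1)$st derivative is $1$. Hence $K_J^n(s,\cdot)$ is
supported in the closed middle third of $J$ and has integral $1$.

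A {\it box} is a product $Q=J_1\times\dots\times J_d$ of bounded open intervals.
For locally integrable $f$ define the polynomial
$$
P_Qf(x)=\int f(y)\prod_{j=1}^dK_{J_j}^{l_j}(x_j,y_j)\,dy .
$$
It depends linearly on $f|_Q$. For any map $\tau(x)=a+hx$ with $a\in\R^d$ and
$h\in\R_+^d$ we have
\begin{equation*}\tag{1.2.2}
P_Q1=1,\qquad (P_{\tau Q}f)\circ\tau=P_Q(f\circ\tau),
\end{equation*}
the second equality because
$K_{\tau J}^n(\tau s,\tau t)=h^{-1}K_J^n(s,t)$ in one variable.

Call two boxes {\it linked in $D$} if they differ in at most one factor and the
smallest box containing both lies in $D$.

\head{Lemma 1.2.2.}
{\it Let $A\ge1$, $h\in\R_+^d$, $x\in\R^d$, and let $Q,Q'\subset x+AhB^d$ be boxes
with vertices in $h\Z^d$. Let $f$ be locally integrable, $1\le j\le d$ and
$0\le r\le l_j$. Then
\begin{equation*}\tag{1.2.3}
h_j^r\,|\partial_j^rP_Qf(x)|\le C\int_{AB^d}|f(x+hv)|\,dv .
\end{equation*}
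If $Q$ and $Q'$ are linked in $D$, then also
\begin{equation*}\tag{1.2.4}
h_j^r\,|\partial_j^r(P_Qf-P_{Q'}f)(x)|\le
C\sum_{i=1}^d\int_{-1}^1\int_{AB^d}\delta_if(x+hv,h_i\xi)\,dv\,d\xi .
\end{equation*}
Here $C$ depends only on $d,l,A$.}

\pf By (1.2.2), a change of variables $y\mapsto a+hy$ with $a\in h\Z^d$ reduces
both claims to the case $h=(1,\dots,1)$, $x\in[0,1)^d$. The boxes then have
integer vertices and lie in $(A+1)B^d$. There are finitely many such boxes, so we
may let the constants depend on $Q$ and $Q'$. Now (1.2.3) holds because the kernel
of $P_Q$ is smooth and vanishes for $y\notin Q$.

Let $Q'$ arise from $Q$ on replacing $J_i$ by $J_i'$, and let $U\subset D$ be the
smallest box containing both. The kernel of $P_Q-P_{Q'}$ is
$\partial_{y_i}^{l_i}G(x,y)$, where
$$
G(x,y)=\frac{(y_i-x_i)^{l_i-1}}{(l_i-1)!}\,
\bigl(\sigma_{J_i}(y_i)-\sigma_{J_i'}(y_i)\bigr)
\prod_{s\ne i}K_{J_s}^{l_s}(x_s,y_s).
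$$
The two step functions agree to the left and to the right of both middle thirds.
So $G(x,\cdot)$ is supported in a compact set $S\subset U$ independent of $x$.
Choose $\omega\in C_0^\infty(-1,1)$ with integral $1$, supported so close to $0$
that $S\subset U_{l_i\xi e_i}$ for all $\xi\in\supp\omega$. By Lemma 1.2.1,
$$
P_Qf(x)-P_{Q'}f(x)=\int_{\supp\omega}\int_S
\Delta_{\xi e_i}^{l_i}f(y)\,W(x,y,\xi)\,dy\,d\xi
$$
for all $x$, with a smooth function $W$ that does not depend on $f$ or $D$. On the
set of integration $|\Delta_{\xi e_i}^{l_i}f(y)|=\delta_if(y,\xi)$. Differentiating
under the integral and using $S\subset x+AB^d$, we obtain (1.2.4). $\square$
\bigskip

\textbf{1.3.} We now recall the class of domains and construct the terms of the
series.

For $k\in\Z_+$ define $h_k\in\R_+^d$ by $h_{k,j}=2^{-[k/\alpha_j]}$. Thus
\begin{equation*}\tag{1.3.1}
2^{-k/\alpha_j}\le h_{k,j}<2\cdot2^{-k/\alpha_j},\qquad h_k\le h_{k-1}\le Ch_k .
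\end{equation*}
The boxes $h_k(\nu+I^d)$, $\nu\in\Z^d$, are called {\it $k$-cells}. The grid of
$k$-cells refines the grid of $(k-1)$-cells.

Following \cite{K}, a domain $D$ is {\it of $\alpha$-type} if there are
$k_0\in\Z_+$ and $\Gamma>0$ such that the following holds for every $k\ge k_0$.

1) If the cell $h_k(\nu+I^d)$ meets $D$, then some $k$-cell lies in
$D\cap h_k(\nu+\Gamma B^d)$.

2) Any two cells $h_k(\nu+I^d)$ and $h_k(\nu'+I^d)$ lying in $D$ can be joined by a
chain of $k$-cells with at most $\Gamma\max_j|\nu_j-\nu_j'|$ steps. Consecutive
cells of the chain have a common face, and the interior of the union of their
closures lies in $D$.

In particular, consecutive cells in 2) are linked in $D$. From now on $D$ is a
domain of $\alpha$-type.

Put $\varphi(x)=\prod_j(\sigma(x_j+1)-\sigma(x_j))$ and
$\varphi_{k,\nu}(x)=\varphi(h_k^{-1}x-\nu)$. The function $\varphi_{k,\nu}$ is
supported in $V_{k,\nu}=h_k(\nu+B^d)$, and
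$|\partial_j^r\varphi_{k,\nu}|\le Ch_{k,j}^{-r}$ for $r\le l_j$. For fixed $k$, a
point belongs to at most $3^d$ of the sets $V_{k,\nu}$. If $N_k$ is the set of
$\nu\in\Z^d$ for which $V_{k,\nu}$ meets $D$, then
$\sum_{\nu\in N_k}\varphi_{k,\nu}=1$ on $D$.

Let $k\ge k_0$ and $\nu\in N_k$. Since $D$ is open, it meets one of the $k$-cells
in $V_{k,\nu}$. By 1) we can fix a $k$-cell $Q_{k,\nu}^*\subset D$ such that
\begin{equation*}\tag{1.3.2}
Q_{k,\nu}^*\subset x+(\Gamma+2)h_kB^d\quad\text{for all }x\in V_{k,\nu}.
\end{equation*}
Write $P_{k,\nu}=P_{Q_{k,\nu}^*}$ and define smooth functions on $\R^d$ by
$$
T_kf=\sum_{\nu\in N_k}\varphi_{k,\nu}\,P_{k,\nu}f,\qquad u_{k_0}=T_{k_0}f,
$$
\begin{equation*}\tag{1.3.3}
u_k=\sum_{\nu\in N_k}\ \sum_{\mu\in N_{k-1}}\varphi_{k,\nu}\,\varphi_{k-1,\mu}\,
(P_{k,\nu}f-P_{k-1,\mu}f),\qquad k>k_0 .
\end{equation*}
Both partitions sum to $1$ on $D$, so $u_k=T_kf-T_{k-1}f$ there. Hence
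\begin{equation*}\tag{1.3.4}
u_{k_0}+\dots+u_k=T_kf\quad\text{on }D .
\end{equation*}

\head{Proposition 1.3.1.}
{\it Let $f\in L_p(D)$. Then $\|\partial_j^ru_{k_0}\|_p\le C\|f\|_{L_p(D)}$ for
$1\le j\le d$ and $0\le r\le l_j$, and $T_kf\to f$ in $L_p(D)$ as $k\to\infty$.}

\pf Put $A=\Gamma+2$. By (1.3.2), (1.2.3) and Leibniz's rule, for every locally
integrable $g$ on $\R^d$ and every $x$,
$$
h_{k,j}^r\,|\partial_j^rT_kg(x)|\le C\int_{AB^d}|g(x+h_kv)|\,dv .
$$
Taking $g=f$, $k=k_0$ and applying Minkowski's inequality gives the first claim.
For $x\in D$ we have $T_k1(x)=1$. So the choice $g=f-f(x)$, $r=0$ leads to
$$
\|T_kf-f\|_{L_p(D)}\le C\int_{AB^d}\|f(\cdot+h_kv)-f\|_p\,dv .
$$
The right side tends to $0$, since translations are continuous in $L_p(\R^d)$.
$\square$

\head{Proposition 1.3.2.}
{\it For $f\in L_p(D)$, $k>k_0$, $1\le j\le d$ and $0\le r\le l_j$,
\begin{equation*}\tag{1.3.5}
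\|\partial_j^ru_k\|_p\le C\,2^{kr/\alpha_j}\sum_{i=1}^d\Omega_i'(f,h_{k,i}).
\end{equation*}}

\pf Fix $x\in\R^d$. Only the terms of (1.3.3) with
$x\in V_{k,\nu}\cap V_{k-1,\mu}$ contribute near $x$, and there are at most $9^d$
of them. Consider one such term. By (1.3.1) and (1.3.2), both $Q_{k,\nu}^*$ and
$Q_{k-1,\mu}^*$ lie in $x+Ch_kB^d$.

Take any $k$-cell $R\subset Q_{k-1,\mu}^*$. By 2), we can pass from $Q_{k,\nu}^*$
to $R$ in at most $C$ steps. In $d$ further steps, replace the factors of $R$ one
at a time by those of $Q_{k-1,\mu}^*$. These last boxes increase and stay in
$Q_{k-1,\mu}^*\subset D$. Thus $Q_{k,\nu}^*$ is joined to $Q_{k-1,\mu}^*$ by a
sequence of at most $C$ boxes, each linked in $D$ to the next. All of them have
vertices in $h_k\Z^d$ and lie in $x+Ah_kB^d$, with $A=A(\alpha,D)$.

Sum (1.2.4) along this sequence and apply Leibniz's rule. This gives
$$
h_{k,j}^r\,|\partial_j^ru_k(x)|\le
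C\sum_{i=1}^d\int_{-1}^1\int_{AB^d}\delta_if(x+h_kv,h_{k,i}\xi)\,dv\,d\xi .
$$
Now take the $L_p$-norm in $x$. By Minkowski's inequality and then H\"older's
inequality in $\xi$,
$$
h_{k,j}^r\|\partial_j^ru_k\|_p\le
C\sum_{i=1}^d\int_{-1}^1\|\delta_if(\cdot,h_{k,i}\xi)\|_p\,d\xi\le
C\sum_{i=1}^d\Omega_i'(f,h_{k,i}).
$$
Finally, $h_{k,j}^{-r}\le2^{kr/\alpha_j}$ by (1.3.1). $\square$
\bigskip

\centerline{\bf \S\,2. Extension of functions from the spaces
$(H_p^\alpha)'(D)$ and $(B_{p,\theta}^\alpha)'(D)$}
\bigskip

\textbf{2.1.} It remains to sum the series. For bounded $D$ the following
statement is Theorem 2.1.1 of \cite{K}.

\head{Theorem 2.1.1.}
{\it Let $d\in\N$, $\alpha\in\R_+^d$, $1\le p<\infty$, $1\le\theta\le\infty$, and
let $D\subset\R^d$ be a domain of $\alpha$-type. The formula
$$
Ef=\sum_{k\ge k_0}u_k
$$
defines a continuous linear map $E:(B_{p,\theta}^\alpha)'(D)\to L_p(\R^d)$ with
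$(Ef)|_D=f$. For every $m\in\Z_+^d$ with $m<\alpha$,
\begin{equation*}\tag{2.1.1}
\|Ef\|_{(B_{p,\theta}^\alpha)^m(\R^d)}\le C\,\|f\|_{(B_{p,\theta}^\alpha)'(D)} .
\end{equation*}
The formula for $E$ does not depend on $p$, $\theta$ or $m$.}

\pf Put $b_{k_0}=\|f\|_{L_p(D)}$ and $b_k=2^k\sum_i\Omega_i'(f,h_{k,i})$ for
$k>k_0$. Propositions 1.3.1 and 1.3.2 give
\begin{equation*}\tag{2.1.2}
\|\partial_j^ru_k\|_p\le C\,(2^{k/\alpha_j})^{r-\alpha_j}\,b_k,
\qquad k\ge k_0,\quad 0\le r\le l_j .
\end{equation*}

If $2^{-k/\alpha_i}\le t/2<2^{-(k-1)/\alpha_i}$, then $h_{k,i}\le t\le Ch_{k,i}$
and $2^k\le Ct^{-\alpha_i}$. For such $t$ the definition of $\Omega_i'$ yields
$$
2^k\Omega_i'(f,h_{k,i})\le2^k(t/h_{k,i})^{1/p}\,\Omega_i'(f,t)\le
Ct^{-\alpha_i}\Omega_i'(f,t).
$$
For different $k$ these intervals of $t$ are disjoint and have the same measure
with respect to $dt/t$. Therefore
\begin{equation*}\tag{2.1.3}
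\sup_kb_k\le\|b\|_{\ell_\theta}\le C\,\|f\|_{(B_{p,\theta}^\alpha)'(D)} .
\end{equation*}

By (2.1.2), $\sum_k\|\partial_j^ru_k\|_p\le C\sup_kb_k$ whenever
$0\le r<\alpha_j$. So the series for $Ef$ converges in $L_p(\R^d)$, and for such
$r$
\begin{equation*}\tag{2.1.4}
\partial_j^rEf=\sum_k\partial_j^ru_k,\qquad
\|\partial_j^rEf\|_p\le C\|b\|_{\ell_\theta}.
\end{equation*}
In particular, $E$ is a continuous linear map into $L_p(\R^d)$. By (1.3.4) and
Proposition 1.3.1, $(Ef)|_D=f$.

Fix $j$ and put $r=m_j$, $n=l_j-r$. For $|\xi|\le t$, the triangle inequality and
(1.1.1) give
$$
\|\Delta_{\xi e_j}^n\partial_j^ru_k\|_p\le
\min\bigl\{2^n\|\partial_j^ru_k\|_p,\ t^n\|\partial_j^{l_j}u_k\|_p\bigr\}.
$$
Put $w(s)=\min\{s^{r-\alpha_j},s^{l_j-\alpha_j}\}$. Summing over $k$ and using
(2.1.2), we get
$$
\Phi(t):=t^{r-\alpha_j}\,\Omega_j^n(\partial_j^rEf,t)_{L_p(\R^d)}\le
C\sum_kb_k\,w(2^{k/\alpha_j}t).
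$$
Since $r<\alpha_j<l_j$, the function $w$ decays like a power at both $0$ and
$\infty$. Hence
$$
\sup_{t>0}\sum_kw(2^{k/\alpha_j}t)\le C,\qquad
\int_0^\infty w(s)\,\frac{ds}s\le C .
$$
The first bound gives $\|\Phi\|_*\le C\|b\|_{\ell_\theta}$ for $\theta=\infty$. For
$\theta<\infty$, the first bound and H\"older's inequality give
$\Phi(t)^\theta\le C\sum_kb_k^\theta\,w(2^{k/\alpha_j}t)$. Integrating against
$dt/t$ and using the second bound, we again obtain
$\|\Phi\|_*\le C\|b\|_{\ell_\theta}$. Together with (2.1.3) and (2.1.4), this
proves (2.1.1). $\square$

\head{Corollary.}
{\it Under the hypotheses of Theorem 2.1.1,
$(B_{p,\theta}^\alpha)'(D)=(B_{p,\theta}^\alpha)^m(D)$ for every $m\in\Z_+^d$ with
$m<\alpha$, and the two norms are equivalent.}

\pf Restricting $Ef$ to $D$ in (2.1.1) gives one inequality between the norms. The
other follows from (1.1.1), which shows that
$$
\Omega_j'(f,t)\le t^{m_j}\,\Omega_j^{l_j-m_j}(\partial_j^{m_j}f,t)_{L_p(D)}.
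\qquad\square
$$

\end{document}
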